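\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pe}{\mathbf{p}}
\newcommand{\qe}{\mathbf{q}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\Rate}{\mathsf{R}}
\newcommand{\Cnn}{C_{\mathrm{NN}}}
\allowdisplaybreaks

\begin{document}

\title{Capacity and Sample Complexity of Learning to Communicate over Additive Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code for a $d$-dimensional additive noise channel is to be learned from $n$ samples of the noise. The tradeoff between $n$ and the rate is shown to be governed by $\rho=1-(d/n)^{2/d}$, regardless of the number of codewords. First, the noise is assumed to lie in an unknown convex set that has the volume of a ball of power $s$. Under a power constraint $P$, the largest learnable rate is proved to be $\frac12\log(1+\rho P/s)+o(1)$ as $d$ and $n/d$ grow, with a strong converse. Second, no assumption is made on the noise, and the learner competes with the best codebook and Mahalanobis nearest neighbor decoder designed for the true distribution. The minimax rate loss is proved to be $\frac12\log(1/\rho)$, up to an additive constant, at all rates of at least one nat. For this purpose, the best nearest neighbor code is characterized, within a constant rate gap, for every noise distribution. Third, the mismatch capacity of Euclidean nearest neighbor decoding over any memoryless additive noise channel is shown to be within a universal constant of $\frac12\log(1+P/\tau^2)$, where $\tau$ is the mean absolute deviation of the noise. It is positive if and only if the noise has a finite first moment.
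\end{abstract}

\section{Introduction}

Consider communication over the channel
\begin{equation}
Y=X+Z,\label{eq:channel}
\end{equation}
where the input $X\in\R^d$ satisfies $\|X\|^2\le dP$, and the noise $Z\sim\mu$ is independent of $X$. The designer does not know $\mu$ and has no parametric model for it, but has recorded $n$ independent noise vectors. Weinberger \cite{weinberger} formulated the choice of a codebook and a nearest neighbor decoder from such a record as a statistical learning problem. For codebooks of size $m$, he bounded the generalization error by $\tilde O(m\sqrt{d/n})$, for every $\mu$.

A code of rate $R$ has $m=e^{dR}$ codewords, and so this bound requires $n\gg de^{2dR}$. The first open problem listed in \cite{weinberger} is to find the true dependence on the codebook, together with a converse. The obstacle identified there is that the optimal code is unknown even when $\mu$ is given.

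In this paper, we take up the question behind that problem: \emph{At what rate can one learn to communicate from $n$ noise samples?} It turns out that the size of the codebook plays no role once a loss in rate is allowed. The answer is expressed through
\begin{equation}
\rho\equiv\rho(n,d):=1-\left(\frac dn\right)^{2/d},\label{eq:rho}
\end{equation}
and, in the minimax sense, learning from $n$ samples multiplies the signal-to-noise ratio (SNR) by $\rho$.

\subsection{Contributions and Outline}

We prove the following results.
\begin{enumerate}
\item Section \ref{sec:convex}: Suppose that the noise lies in an unknown convex set, whose volume is that of a ball of radius $\sqrt{ds}$. Then the largest learnable rate is
\begin{equation}
\frac12\log\left(1+\left[1-\left(\frac dn\right)^{2/d}\right]\frac Ps\right)+o(1),\label{eq:formula}
\end{equation}
where $o(1)\to0$ as $d\wedge\frac nd\to\infty$, uniformly in the SNR. Above this rate, the worst-case error probability of every learner tends to one. The direct part is agnostic: for any $\mu$, the error probability exceeds the mass outside the best such set by at most $o(1)$.

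\item Section \ref{sec:NN}: Let $\mu$ be arbitrary, and consider the hypothesis class of \cite{weinberger}, which consists of codebooks with Mahalanobis nearest neighbor decoders. We characterize the error probability of its best member within a constant gap in rate. We then show that the minimax rate loss relative to this member is $\frac12\log\frac1\rho\pm O(1)$. The upper bound is attained by a learner whose output belongs to the class. The lower bound holds at all rates $R\ge1$, whatever decoder the learner uses.

\item Section \ref{sec:memoryless}: Let the coordinates of the noise be i.i.d., with mean absolute deviation $\tau$. Then the mismatch capacity of the Euclidean nearest neighbor decoder is within $6$ nats of $\frac12\log(1+P/\tau^2)$, for every noise law and every $P$.
\end{enumerate}
The first result is asymptotically exact, whereas the other two hold up to additive constants, which we have not optimized. Our algorithms are not computationally efficient. Open problems are discussed in Section \ref{sec:summary}, and the proofs appear in Appendix \ref{sec:proofs}.

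\subsection{Motivation and Context}

Learned codes \cite{oshea} are meant to exploit structure in the noise that a Gaussian design ignores. Two questions then arise: how much can be gained when the decoder is kept simple, and how much of this gain can be realized from data? Uniform convergence bounds do not address the first question. They address the second only by comparing codes of exactly the same size and power, whereas a designer can give up some rate or power in exchange for a shorter training period.

Convexity connects the two questions. The decision regions of a nearest neighbor decoder are convex, and so such a decoder can succeed only if the noise concentrates on a small convex set. We show that the reverse also holds. A suitable codebook lets a nearest neighbor decoder exploit \emph{any} convex shape, although the decoder has only $O(d^2)$ parameters. Learning a code thus reduces to learning a convex set of small volume and large probability. Convex sets have infinite Vapnik--Chervonenkis (VC) dimension, and so the learned set must be larger than the best one. We find the optimal enlargement factor, which is $\rho^{-1/2}$.

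\subsection{Other Related Work}

Margin-based generalization bounds for learning a decoder for a fixed codebook were obtained in \cite{tsvieli}. Finite-blocklength bounds for learned codes over discrete memoryless channels, where the channel law itself can be estimated, were obtained in \cite{bernardo}. In our setting, $\mu$ cannot be estimated in total variation from any number of samples.

Lapidoth \cite{lapidoth} proved that Gaussian codebooks with nearest neighbor decoding achieve exactly $\frac12\log(1+P/\sigma^2)$ in noise of power $\sigma^2$; see \cite{std} for a second-order refinement. The capacity with an optimized codebook is an instance of the mismatch capacity problem \cite{monograph}. General upper bounds for that problem are based on auxiliary channels \cite{kg,sb}, and our converse in Section \ref{sec:memoryless} follows the same principle. We are not aware of earlier bounds whose gap is uniform over all noise laws. The direct part of Section \ref{sec:convex} uses a random code that protects against every noise vector in a given set. For a ball, this is the setting of the Gaussian arbitrarily varying channel \cite{hughes}.

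Minimum volume sets have mostly been studied for classes of finite VC dimension \cite{scott,gao1}. Approximation guarantees relative to convex sets, obtained by means of ellipsoids and in polynomial time, appear in \cite{gao2}. The geometric tools that we borrow are credited where they are used.

\subsection{Main Notation Conventions}

Logarithms are natural, and $d\ge2$. The Euclidean unit ball of $\R^d$ is denoted by $\B$, and $\B_s:=\sqrt{ds}\,\B$ is the ball of power $s$. Lebesgue measure is denoted by $\vol(\cdot)$, and cardinality by $|\cdot|$. The family of compact convex sets that contain the origin is denoted by $\mathcal K$. A convex body is a compact convex set of positive volume. It is symmetric if $D=-D$, and its polar is $D^\circ:=\{u\colon\langle u,z\rangle\le1\ \forall z\in D\}$. We write $[m]:=\{1,\ldots,m\}$, $a\wedge b:=\min(a,b)$ and $a_+:=\max(a,0)$. The symbols $c,c_1,c_2,\ldots$ denote positive absolute constants, and $c_0(\delta)$ depends only on $\delta$. The values of $c$ and $c_0(\delta)$ may differ between statements.

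\section{Learning under an Unknown Convex Noise Constraint}\label{sec:convex}

\subsection{Problem Formulation}

A \emph{code} $\mathsf C$ of size $m$ and rate $R=\frac1d\log m$ consists of codewords $x_1,\ldots,x_m\in\B_P$ and disjoint Borel decision regions $V_1,\ldots,V_m\subset\R^d$. Its error probability over the channel (\ref{eq:channel}) is
\[
\pe_\mu(\mathsf C):=\frac1m\sum_{j=1}^m\P_{Z\sim\mu}[x_j+Z\notin V_j].
\]
A \emph{learner} is a possibly randomized map from the samples $\boldsymbol Z=(Z_1,\ldots,Z_n)\sim\mu^{\otimes n}$ to a code $\mathsf C_{\boldsymbol Z}$ of a prescribed size $m$. For $s>0$, let
\[
\qe_\mu(s):=\inf\left\{\mu(K^c)\colon K\in\mathcal K,\ \vol(K)\le\vol(\B_s)\right\}.
\]
For example, $\qe_\mu(s)=0$ if $Z$ lies in the unit ball of some norm, and this ball has the volume of $\B_s$. The learner knows $s$, but has no knowledge of the shape of the set, or of the distribution of the noise inside it.

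\subsection{A Coding Theorem and a Strong Converse}

\begin{thm}\label{thm:main}
For every $\delta\in(0,\frac12]$ there exists $c_0=c_0(\delta)$ such that the following holds for all $d\ge c_0$, $n\ge c_0d$ and $P,s>0$.
\begin{enumerate}
\item If $R\le\frac12\log(1+\rho P/s)-\delta$, then there is a learner such that, for every $\mu$, with probability at least $1-\delta$,
\[
\pe_\mu(\mathsf C_{\boldsymbol Z})\le\qe_\mu(s)+\delta.
\]
\item If $R\ge\frac12\log(1+\rho P/s)+\delta$, then for every learner there are $K\in\mathcal K$ with $\vol(K)\le\vol(\B_s)$, and a distribution $\mu$ supported on $K$, such that
\[
\E\left[\pe_\mu(\mathsf C_{\boldsymbol Z})\right]\ge1-\delta.
\]
\end{enumerate}
\end{thm}

\paragraph*{Interpretation of the bound}
If $n=e^{\gamma d}$, then $\rho\to1-e^{-2\gamma}$. Thus, a penalty of $3$ dB requires $2^{d/2+o(d)}$ samples, at every positive rate. If $\log(n/d)=o(d)$, then $\rho\sim\frac2d\log\frac nd$. Polynomially many samples therefore suffice for reliable communication, but at an SNR penalty of order $d/\log d$.

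\paragraph*{The role of convexity}
A volume constraint alone is useless. The distributions in the converse have finite support, and if their atoms are spread over a large enough ball, then the same proof rules out every positive rate. On the other hand, convexity covers many noise models. If $Z$ has a centered log-concave density, then a convex level set of volume $e^{h(Z)+o(d)}$ has probability $1-o(1)$ \cite{bobkovmadiman}. One may then take $s$ to be essentially the entropy power of $Z$, and the direct part attains Shannon's entropy-power lower bound on capacity, with $P$ replaced by $\rho P$.

The statistical content of the direct part is the next result. Call a nonempty family $\mathcal G\subset\mathcal K$ \emph{hereditary} if it contains every member of $\mathcal K$ that is a subset of one of its members.

\begin{prop}\label{prop:set}
Let $\delta\in(0,\frac12]$ and $n\ge c_0(\delta)d$, and let $\mathcal G$ be hereditary. There is an algorithm that maps $\boldsymbol Z$ to a polytope $H\in\mathcal G$ and a set $\hat H\supset H$, which is either a convex body or a proper linear subspace, with the following properties. It always holds that
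\begin{equation}
\vol(\hat H)\le\left(e^{\delta}\rho^{-1/2}\right)^d\vol(H),\label{eq:inflation}
\end{equation}
and, for every $\mu$, with probability at least $1-\delta$,
\[
\mu(\hat H^c)\le\inf_{K\in\mathcal G}\mu(K^c)+\delta.
\]
\end{prop}

\paragraph*{Proof outline}
The convex hull of the samples may have probability zero, as happens for noise that is uniform on a sphere. Nonetheless, a leave-one-out argument shows that a new sample rarely increases the \emph{volume} of the hull by a fraction much larger than $d/n$. The points that cause so small an increase form an \emph{illumination body} of the hull \cite{werner}, and this is our set $\hat H$. Its relative volume is largest when the hull is replaced by a ball, which leads to (\ref{eq:rho}). Next, a R\'enyi entropy power inequality is used to construct a decoding metric that protects against every noise vector in $\hat H$.

For the converse, the noise is uniform over $N\gg n$ random points of a ball of power approximately $s/\rho$. Their convex hull has volume at most $\vol(\B_s)$. To the learner, however, a point that has not been sampled is uniform over the entire ball.

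\section{Learning Nearest Neighbor Codes}\label{sec:NN}

\subsection{Problem Formulation}

We now turn to the hypothesis class of \cite{weinberger}. A \emph{nearest neighbor code} is specified by distinct codewords in $\B_P$ and a positive definite matrix $S$. With $\|x\|_S^2:=x^TSx$, its decision regions are\footnote{Ties are counted as errors, so that the regions are disjoint.}
\[
V_j=\left\{y\colon\|y-x_j\|_S<\|y-x_{j'}\|_S\ \ \forall j'\ne j\right\}.
\]
Let $\pe^*_\mu(m)$ be the infimum of $\pe_\mu$ over the nearest neighbor codes of size $m$. This is the performance of a designer who knows $\mu$. No assumption on $\mu$ or $P$ is made in the theorems of this section.

Under a power constraint, a set may be small for coding purposes even if it is very long in some directions. We therefore measure its size by
\begin{equation}
\lambda(K):=\sup_{b\in\R^d}\frac{\vol\left(K\cap(b+\B_P)\right)}{\vol(\B_P)},\qquad\Rate(K):=\frac1d\log\frac1{\lambda(K)}\in[0,\infty].\label{eq:lambda}
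\end{equation}
In words, $\lambda(K)$ is the largest probability that a uniformly random codeword falls in a translate of $K$. The corresponding outage probability is
\[
\ue_\mu(R):=\inf\left\{\mu(K^c)\colon K\in\mathcal K,\ \Rate(K)\ge R\right\}.
\]

\subsection{The Best Code for a Known Noise Distribution}

\begin{thm}\label{thm:oracle}
For all $\mu,d,P$, all $m=e^{dR}$, and all $\delta\in(0,\frac12]$,
\[
\ue_\mu\left(R-c_2\log\tfrac1\delta\right)-\delta\le\pe^*_\mu(m)\le\ue_\mu(R+c_1).
\]
\end{thm}

The upper bound follows at once from a zero-error statement.

\begin{prop}\label{prop:voronoi}
Let $K$ be a member of $\mathcal K$ or a proper linear subspace. If $\frac1d\log m\le\Rate(K)-c_1$, then there is a nearest neighbor code of size $m$ such that $x_j+K\subset V_j$ for all $j\in[m]$.
\end{prop}

\paragraph*{Comparison to an ellipsoidal design}
One might expect a Mahalanobis decoder to be limited by the smallest ellipsoid that contains $K$. For the $\ell_1$ ball, replacing $K$ by that ellipsoid costs $\frac12\log d-O(1)$ nats per dimension at high SNR. Proposition \ref{prop:voronoi} shows that the choice of the codebook recovers this loss, up to a constant.

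\paragraph*{Proof outline}
The matrix $S$ is given by a regular Milman ellipsoid of $K-K$ \cite{pisier}. We start from a packing in the norm $\|\cdot\|_S$, and expurgate it once at every distance scale. The rate lost at each scale decays geometrically. For the lower bound, the decision regions may be unbounded, and so their volumes cannot be compared directly. We compare them locally, around a small collection of points, and then trim a typical region by a single halfspace.

\subsection{The Minimax Rate Loss}

\begin{thm}\label{thm:minimax}
There is an absolute constant $c$ such that the following holds for all $\delta\in(0,\frac12]$, $d\ge c_0(\delta)$, $n\ge c_0(\delta)d$ and $P>0$. Let $m=e^{dR}$ and $m'=e^{dR'}$ be positive integers.
\begin{enumerate}
\item If $R'-R\ge\frac12\log\frac1\rho+c\log\frac1\delta$, then there is a learner which outputs a nearest neighbor code of size $m$ such that, for every $\mu$, with probability at least $1-\delta$,
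\[
\pe_\mu(\mathsf C_{\boldsymbol Z})\le\pe^*_\mu(m')+\delta.
\]
\item If $R\ge1$ and $R'-R\le\frac12\log\frac1\rho-c$, then for every learner of codes of size $m$, with arbitrary decision regions, there is a distribution $\mu$ such that
\[
\pe^*_\mu(m')=0\quad\text{and}\quad\E\left[\pe_\mu(\mathsf C_{\boldsymbol Z})\right]\ge1-\delta.
\]
\end{enumerate}
\end{thm}

\paragraph*{Sample complexity}
Fix $\delta$. To come within $\Delta$ nats of the best nearest neighbor code, where $\Delta$ is a large constant and $d\to\infty$, it is necessary and sufficient that $\log n$ be of order $de^{-2\Delta}$. This holds however large $m$ is, and should be compared with the requirement $\log n\approx2dR$ of \cite[Thm. 1]{weinberger}. If $n=d^b$ for some fixed $b>1$, then the minimax loss is $\frac12\log\frac d{\log d}\pm O(1)$. If no rate loss is allowed, then the second part, with $R'=R$, shows that the minimax excess error probability stays close to one until $n$ is exponential in $d$.

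\paragraph*{The constant at high SNR}
The additive constant in the first part can be removed at high SNR, if the learner may use any decoder. Suppose that $\mu(\B_a)=1$, and take a nearest neighbor code of size $m'$. The convex sets $V_j\cap(x_j+\B_a)$ are disjoint and lie in a ball of power $(\sqrt P+\sqrt a)^2$. By Markov's inequality, $\qe_\mu(s)\le\pe^*_\mu(m')+\delta$ for $s=(\sqrt P+\sqrt a)^2(\delta m')^{-2/d}$. The learner of Theorem \ref{thm:main} thus attains an error probability of $\pe^*_\mu(m')+2\delta$, with a rate loss of at most
\[
\frac12\log\frac1\rho+\log\left(1+\sqrt{a/P}\right)+\delta+\frac1d\log\frac1\delta.
\]

\section{Nearest Neighbor Decoding under Memoryless Noise}\label{sec:memoryless}

\subsection{Problem Formulation}

Let $\mu=\nu^{\otimes d}$ for a distribution $\nu$ on $\R$, and fix $S=I_d$. The mismatch capacity $\Cnn(\nu,P)$ is the supremum of the rates of such nearest neighbor codes for which the error probability vanishes as $d\to\infty$. It is the ultimate limit of codebook design for the Euclidean decoder. Denote the mean absolute deviation by
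\[
\tau\equiv\tau(\nu):=\inf_{a\in\R}\int|z-a|\,\nu(\mathrm dz).
\]

\subsection{The Mismatch Capacity within a Constant Gap}

\begin{thm}\label{thm:capacity}
For every $P>0$ and every $\nu$ with $0<\tau<\infty$,
\begin{equation}
\frac12\log\left(1+\frac P{\tau^2}\right)-6\le\Cnn(\nu,P)\le\frac12\log\left(\frac13+\frac P{\tau^2}\right)+\frac12\log\frac{\pi e}2.\label{eq:capacity}
\end{equation}
Moreover, for any $\nu$, it holds that $\Cnn(\nu,P)>0$ if and only if $\nu$ has a finite first moment. The converse statements hold for all codes with convex decision regions.
\end{thm}

\paragraph*{Discussion}
With Gaussian codebooks, the rate is determined by the second moment of the noise \cite{lapidoth}. With the best codebook, it is determined, up to a constant, by the first absolute moment. The gain from codebook design is therefore unbounded for impulsive noise, and noise of infinite variance can be tolerated. On the other hand, $\Cnn$ is finite for every nondegenerate noise law. This includes finitely supported laws, whose Shannon capacity is infinite. Optimizing over $S$ does not improve (\ref{eq:capacity}).

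\paragraph*{Tightness of the upper bound}
Let $\nu$ be uniform on $\{\pm\tau\}$, and let $\tau'>\tau$. Any subset of a translate of $2\tau'\mathbb Z^d$ is decoded without error, and some translate has at least $\vol(\B_P)/(2\tau')^d$ points in $\B_P$. Hence $\Cnn\ge\frac12\log\frac{\pi eP}{2\tau^2}$, and the upper bound is exact for this noise up to $o(1)$ as $P\to\infty$.

\paragraph*{Proof outline}
The lower bound applies the expurgation of Proposition \ref{prop:voronoi} to an $\ell_1$ ball. For the upper bound, we show that a code with convex regions that is reliable for $\nu$ is also reliable, after a shift, for noise that is uniform on an interval of length almost $2\tau$.

\section{Summary and Future Research}\label{sec:summary}

We have determined how the rate of a learned code depends on the number of noise samples. Under an unknown convex constraint, learning multiplies the SNR by $1-(d/n)^{2/d}$. The same factor gives the minimax rate loss relative to the best nearest neighbor code, up to a constant, with no assumptions on the noise.

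Several problems remain open. We do not know whether (\ref{eq:formula}) can be attained with nearest neighbor decoders, or whether the dependence of the constants in Theorems \ref{thm:oracle} and \ref{thm:minimax} on $\delta$ is needed. The exact value of $\Cnn(\nu,P)$ is also left open. Our converse uses discrete noise, and smaller classes, such as log-concave distributions, may require far fewer samples. Finally, it would be useful to have computationally efficient learners and structured codebooks with comparable guarantees.

\appendices

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use the Brunn--Minkowski inequality, Carath\'eodory's theorem, and the following known results.
\begin{enumerate}
\item[(F1)] \cite{schneider} Every convex body satisfies $\vol(K-K)\le4^d\vol(K)$ (Rogers--Shephard). Every symmetric convex body satisfies $\vol(D)\vol(D^\circ)\le\vol(\B)^2$ (Blaschke--Santal\'o). For every convex body, some sequence of its iterated Steiner symmetrals converges in the Hausdorff metric to the centered ball of the same volume.

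\item[(F2)] \cite{bobkovmars} For a random vector $X$ with density $f$ on $\R^d$, and for $r>1$, let $N_r(X):=(\int f^r)^{-2/(d(r-1))}$. If $X,W$ are independent and have densities, then $N_r(X+W)^\alpha\ge N_r(X)^\alpha+N_r(W)^\alpha$ for $\alpha=\frac{r+1}2$.

\item[(F3)] \cite{sidak} If $G\sim N(0,I_d)$, then $\P[\max_i|\langle G,z_i\rangle|\le t]\ge\prod_i\P[|\langle G,z_i\rangle|\le t]$.

\item[(F4)] \cite[Ch. 7]{pisier} Every symmetric convex body has an invertible linear image $D$ such that, for all $t\ge1$, the ball $\B$ can be covered by at most $e^{c_3d/t}$ translates of $tD$, and also by at most $e^{c_3d/t}$ translates of $tD^\circ$.

\item[(F5)] \cite{blumer} Let $\epsilon\in(0,\frac12]$, and let a class of sets have VC dimension at most $d+1$. With probability at least $1-\epsilon$, a sample of $\lceil c_4d/\epsilon^2\rceil$ i.i.d. points meets every member of the class whose probability exceeds $\epsilon$.
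\end{enumerate}

Let $g(\ell):=1-e^{-2\ell/d}$, so that $\rho(n,d)=g(\log\frac nd)$. By concavity,
\begin{equation}
g(\ell)\le g(\ell')\le\frac{\ell'}\ell\,g(\ell),\qquad0<\ell\le\ell'.\label{eq:g}
\end{equation}
Let $\Theta$ be uniform on the unit sphere. The density of $\Theta_1$ is proportional to $(1-t^2)^{(d-3)/2}$. Hence, for $t\in[0,1]$,
\begin{align}
\E\left[\Theta_1\mathbf 1\{\Theta_1\ge t\}\right]&=(1-t^2)^{(d-1)/2}\,\E(\Theta_1)_+\ge\frac{(1-t^2)^{d/2}}{\sqrt{2\pi d}},\label{eq:caplower}\\
\P[|\Theta_1|>t]&\le(1-t^2)^{(d-1)/2}.\label{eq:capupper}
\end{align}
The first line uses $\E(\Theta_1)_+=\E(G_1)_+/\E\|G\|$. The second follows from the equality in the first, because $\E[\Theta_1\mid\Theta_1\ge t]\ge\E[\Theta_1\mid\Theta_1\ge0]$.

\subsection{The Proof of Proposition \ref{prop:set}}

Fix $\eta\in(0,1]$. For a convex body $H$, its illumination body is
\[
\hat H:=\left\{z\colon\vol(\conv(H\cup\{z\}))\le(1+\eta)\vol(H)\right\}.
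\]
The set $\conv(H\cup\{z\})\setminus H$ is the cone from $z$ over the visible part of $\partial H$. Thus, with $\mathrm n(x)$ denoting the outer unit normal,
\begin{equation}
\vol(\conv(H\cup\{z\}))-\vol(H)=\frac1d\int_{\partial H}\langle z-x,\mathrm n(x)\rangle_+\,\mathrm dx.\label{eq:cone}
\end{equation}
In particular, $\hat H$ is a convex body that contains $H$. If $H\in\mathcal K$ has zero volume, then we define $\hat H$ to be its linear span, which is a proper subspace.

The first lemma bounds the volume of $\hat H$. In view of (\ref{eq:cone}), the extremality of the ball is a limiting case of the Orlicz--Petty projection inequality \cite{lyz}. We include a direct proof.

\begin{lem}\label{lem:illumination}
If $\ell\ge1$ and $\eta\le e^{-\ell}/(4\ell^{3/2})$, then every convex body $H$ satisfies
\[
\vol(\hat H)\le\kappa^d\vol(H),\qquad\kappa:=\frac{1+1/\ell}{\sqrt{g(\ell)}}.
\]
\end{lem}

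\begin{IEEEproof}
Fix a direction, and write points as $(y,t)\in\R^{d-1}\times\R$, with $t$ along this direction. The Steiner symmetral of a convex body $A$ is
\[
\mathsf SA=\left\{\left(y,\tfrac{t_1-t_2}2\right)\colon(y,t_1),(y,t_2)\in A\right\},
\]
and it has the volume of $A$. Let $(y,t_1),(y,t_2)\in\hat H$, let $L_i:=\conv(H\cup\{(y,t_i)\})$, and let
\[
L:=\left\{\left(w,\tfrac{a_1-a_2}2\right)\colon(w,a_1)\in L_1,\ (w,a_2)\in L_2\right\}.
\]
The sets $L_1$ and $L_2$ have the same projection on $\R^{d-1}$. Over each of its points, the length of the chord of $L$ is the average of the lengths of their chords. Hence $\vol(L)\le(1+\eta)\vol(H)$. Moreover, $L$ is convex, and contains both $\mathsf SH$ and $(y,\frac{t_1-t_2}2)$. It follows that $\mathsf S\hat H\subset\widehat{\mathsf SH}$, and so symmetrizing $H$ does not decrease $\vol(\hat H)$.

By scaling, assume that $\vol(H)=\vol(\B)$. Let $t:=\sqrt{g(\ell)}\le\sqrt{2\ell/d}$. If $\|z\|=\kappa$, then (\ref{eq:cone}) and (\ref{eq:caplower}) give
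\[
\frac{\vol(\conv(\B\cup\{z\}))}{\vol(\B)}-1=\E(\kappa\Theta_1-1)_+\ge\frac{\E[\Theta_1\mathbf 1\{\Theta_1\ge t\}]}{\ell t}\ge\frac{e^{-\ell}}{2\sqrt\pi\,\ell^{3/2}}>\eta.
\]
By continuity, and by monotonicity in $\|z\|$, there is $\zeta>0$ such that the convex hull of $(1-\zeta)\B$ and $z$ has volume larger than $(1+\eta)\vol(\B)$ whenever $\|z\|\ge\kappa$. By (F1), some iterated symmetral of $H$ contains $(1-\zeta)\B$. Its illumination body then lies in $\kappa\B$, which proves the claim.
\end{IEEEproof}

The second lemma is a leave-one-out bound, in the spirit of Efron's identity for random polytopes \cite{efron}.

\begin{lem}\label{lem:loo}
Let $z_1,\ldots,z_q\in\R^d$, and let $H_{-i}:=\conv(\{0\}\cup\{z_l\}_{l\ne i})$. Then $z_i\notin\hat H_{-i}$ for at most $5d/\eta$ indices $i$.
\end{lem}

\begin{IEEEproof}
Let $H:=\conv(\{0\}\cup\{z_l\}_{l\in[q]})$, and suppose that $z_i\notin\hat H_{-i}$. If $\vol(H_{-i})=0$, then $z_i$ is outside the span of the other points. Such points are linearly independent, and so there are at most $d$ of them. Otherwise $\vol(H)>(1+\eta)\vol(H_{-i})$, and so $\vol(H\setminus H_{-i})>\frac\eta2\vol(H)>0$. By Carath\'eodory's theorem, each point of $H$ belongs to $H\setminus H_{-i}$ for at most $d+1$ indices. Hence there are at most $2(d+1)/\eta$ indices of the second kind.
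\end{IEEEproof}

To handle the mass outside the best set, we try all subsets of one part of the sample and validate on the other part, as in \cite{hopkins}.

\begin{IEEEproof}[Proof of Proposition \ref{prop:set}]
Let $k:=\lfloor\delta^2n/10\rfloor$, $\eta:=40d/(\delta^2k)$ and $L:=\log\frac nd$. For $I\subset[k]$, let $H_I:=\conv(\{0\}\cup\{Z_i\}_{i\in I})$. Among the subsets with $H_I\in\mathcal G$, which include $I=\emptyset$, the algorithm chooses one for which $\hat H_I$ contains the largest number of the points $Z_{k+1},\ldots,Z_n$. It outputs $H_I$ and $\hat H_I$.

\emph{Volume:} Let $\ell:=(1-\frac\delta2)L$. If $c_0(\delta)$ is large enough, then $\ell\ge2/\delta$ and
\[
\eta\le800\,\delta^{-4}e^{-L}\le\frac{e^{-\ell}}{4\ell^{3/2}}.
\]
By (\ref{eq:g}), $g(\ell)\ge e^{-\delta}\rho$. Lemma \ref{lem:illumination} now implies (\ref{eq:inflation}) when $\vol(H_I)>0$. Otherwise, both sides of (\ref{eq:inflation}) are zero.

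\emph{Probability:} Fix $K\in\mathcal G$ for which $\mu(K^c)$ is within $\delta/4$ of the infimum, and let $I^*:=\{i\in[k]\colon Z_i\in K\}$. Then $H_{I^*}\subset K$, and so $H_{I^*}\in\mathcal G$. Apply Lemma \ref{lem:loo} to those among $Z_1,\ldots,Z_{k+1}$ that fall in $K$. By exchangeability,
\[
\E\left[\mu(K\setminus\hat H_{I^*})\right]=\P\left[Z_{k+1}\in K\setminus\hat H_{I^*}\right]\le\frac{5d}{\eta(k+1)}\le\frac{\delta^2}8.
\]
Thus $\mu(K\setminus\hat H_{I^*})\le\delta/4$ with probability at least $1-\delta/2$. Next, condition on $Z_1,\ldots,Z_k$. By Hoeffding's inequality, the empirical frequencies of all the sets $\hat H_I$ are within $\delta/4$ of their probabilities, except with probability
\[
2^{k+1}e^{-(n-k)\delta^2/8}\le2e^{-\delta^2n/25}\le\delta/2.
\]
When both events occur, the output satisfies $\mu(\hat H^c)\le\mu(\hat H_{I^*}^c)+\delta/2\le\mu(K^c)+3\delta/4$.
\end{IEEEproof}

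\subsection{The Proof of Theorem \ref{thm:main}}

The distribution of the noise inside the learned set remains unknown. The next lemma shows that this does not matter.

\begin{lem}\label{lem:coding}
Let $A$ be a Borel set with $\vol(A)\le\vol(\B_a)$, let $\delta\in(0,\frac12]$, and suppose that $\frac1d\log m\le\frac12\log(1+P/a)-\delta$. There is a Borel function $\phi\colon\R^d\to\{0,1,2,\ldots\}$ with the following property. Draw $m$ codewords independently and uniformly from $\B_P$, and decode $y$ to the unique maximizer of $\phi(y-x_j)$. Then, for every message and every fixed noise vector $z\in A$, the probability of error over the draw is at most $2e^{-\delta^2d}$.
\end{lem}

\begin{IEEEproof}
Let $X$ be uniform on $\B_P$. For a Borel set $F\subset A$, define
\[
\psi_F(y):=\P[y-X\in F],\qquad e_F(z):=\E\left[1\wedge m\psi_F(X+z)\right].
\]
Suppose that $\vol(F)>0$, and let $W$ be uniform on $F$ and independent of $X$. Then $X+W$ has density $\psi_F/\vol(F)$. Apply (F2) with $r=1+2\delta$ and $\alpha=1+\delta$. Since $(u^\alpha+v^\alpha)^{1/\alpha}\ge2^{1/\alpha-1}(u+v)\ge e^{-\delta}(u+v)$,
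\[
N_r(X+W)\ge e^{-\delta}\left(\vol(F)^{2/d}+\vol(\B_P)^{2/d}\right)\ge e^{-\delta}\left(1+\frac Pa\right)\vol(F)^{2/d}.
\]
Using $1\wedge u\le u^{2\delta}$, we obtain
\begin{equation}
\E[e_F(W)]\le\left(m\vol(F)\right)^{2\delta}N_r(X+W)^{-\delta d}\le e^{\delta^2d}\,m^{2\delta}\left(1+\frac Pa\right)^{-\delta d}\le e^{-\delta^2d}.\label{eq:average}
\end{equation}

Now set $A_0:=A$ and $A_{l+1}:=\{z\in A_l\colon e_{A_l}(z)>2e^{-\delta^2d}\}$. By (\ref{eq:average}) and Markov's inequality, $\vol(A_{l+1})\le\frac12\vol(A_l)$. As $e_{A_l}\le m\vol(A_l)/\vol(\B_P)$ everywhere, the sets $A_l$ are eventually empty. Let $\phi(z)$ be the number of indices $l\ge0$ with $z\in A_l$.

Each $z\in A$ belongs to $A_l\setminus A_{l+1}$ for some $l$. If $y=x_j+z$ is received, then an error requires $y-x_{j'}\in A_l$ for some $j'\ne j$. By the union bound, applied conditionally on $x_j$, this has probability at most $e_{A_l}(z)\le2e^{-\delta^2d}$.
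\end{IEEEproof}

\begin{IEEEproof}[Proof of the first part of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:set} with $\delta/2$ in place of $\delta$, and with $\mathcal G=\{K\in\mathcal K\colon\vol(K)\le\vol(\B_s)\}$. Then $\vol(\hat H)\le\vol(\B_a)$ for $a=e^\delta s/\rho$, and $\mu(\hat H^c)\le\qe_\mu(s)+\delta/2$ with probability at least $1-\delta/2$. Since $R\le\frac12\log(1+P/a)-\delta/2$, the learner can draw the code of Lemma \ref{lem:coding} for $A=\hat H$, again with $\delta/2$ in place of $\delta$.

Consider the probability that the channel noise is in $\hat H$ and a decoding error occurs. Its expectation over the draw of the code is at most $2e^{-\delta^2d/4}$, which is at most $\delta^2/4$ for $d\ge c_0$. By Markov's inequality, it is at most $\delta/2$ with probability at least $1-\delta/2$. A union bound completes the proof.
\end{IEEEproof}

For the converse, we need a bound on the volume of a polytope with few vertices. Bounds of this order are classical \cite{baranyfuredi,carlpajor,gluskin}, and the use of (F3) below is due to Gluskin. We give the proof because the leading constant is needed.

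\begin{lem}\label{lem:hull}
If $z_1,\ldots,z_N\in\B$ and $D=\conv\{\pm z_i\}_{i\in[N]}$, then
\[
\left(\frac{\vol(D)}{\vol(\B)}\right)^{2/d}\le(1+o(1))\,\rho(N,d),
\]
where $o(1)\to0$ as $d\wedge\frac Nd\to\infty$, uniformly in the points.
\end{lem}

\begin{IEEEproof}
We may assume that $\vol(D)>0$. Let $L:=\log\frac Nd$.

Suppose first that $L>\sqrt d$. Let $\ell:=\frac d{d-1}\log(2N)=(1+o(1))L$ and $t:=\sqrt{g(\ell)}$. By (\ref{eq:capupper}) and the union bound, $\max_i|\langle\Theta,z_i\rangle|\le t$ with probability at least $\frac12$. Hence $\vol(D^\circ)\ge\frac12t^{-d}\vol(\B)$. The claim follows from the Blaschke--Santal\'o inequality and (\ref{eq:g}).

Suppose next that $L\le\sqrt d$, and let $t:=\sqrt{2(L+\log L)}$. For $G\sim N(0,I_d)$ we have $\P[|\langle G,z_i\rangle|>t]\le e^{-t^2/2}=\frac d{NL}$, and so (F3) gives $\P[G\in tD^\circ]\ge e^{-2d/L}$. Define $a$ by $\vol(tD^\circ)=\vol(\B_a)$. A centered ball maximizes the Gaussian measure among sets of a given volume. Thus, if $a\le1$, the Chernoff bound yields
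\[
e^{-2d/L}\le\P\left[\|G\|^2\le ad\right]\le(ae^{1-a})^{d/2}.
\]
Consequently $a\ge1-o(1)$. By the Blaschke--Santal\'o inequality, the quantity to be bounded is at most $\frac{t^2}{ad}\le(1+o(1))\frac{2L}d=(1+o(1))g(L)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the second part of Theorem \ref{thm:main}]
Let $N:=\lceil2n/\delta\rceil$ and $a:=e^{-\delta/2}s/\rho$. Draw $W_1,\ldots,W_N$ independently and uniformly from $\B_a$, and let $\mu$ assign mass $1/N$ to each of them. By (\ref{eq:g}), $\rho(N,d)\le(1+o(1))\rho(n,d)$. Hence, by Lemma \ref{lem:hull}, the set $K:=\conv\{\pm W_i\}$ always satisfies $\vol(K)\le\vol(\B_s)$ when $c_0$ is large enough.

Generate the $n$ samples and the channel noise $Z$ by choosing $n+1$ independent uniform indices in $[N]$. With probability at least $1-\delta/2$, the last index differs from all the others. Conditioned on this event, $Z$ is uniform on $\B_a$ and independent of the learned code.

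For such noise, fix any code, and let $a':=(1+\frac\delta2)(P+a)$. Since $\E\langle x_j,Z\rangle^2\le dPa$, Chebyshev's inequality gives
\[
\P[x_j+Z\notin\B_{a'}]\le\P\left[2\langle x_j,Z\rangle>\tfrac\delta2d(P+a)\right]\le\frac4{\delta^2d}.
\]
The decision regions are disjoint, and so the probability of correct decoding is at most
\[
\frac4{\delta^2d}+\frac{\vol(\B_{a'})}{m\vol(\B_a)}\le\frac4{\delta^2d}+\frac1m\left[e^\delta\left(1+\frac{\rho P}s\right)\right]^{d/2}\le\frac4{\delta^2d}+e^{-\delta d/2}\le\frac\delta2.
\]
Thus $\E[\pe_\mu(\mathsf C_{\boldsymbol Z})]\ge1-\delta$ on average over $\mu$, and therefore for some $\mu$.
\end{IEEEproof}

\subsection{The Proofs of Proposition \ref{prop:voronoi} and Theorems \ref{thm:oracle} and \ref{thm:minimax}}

The Euclidean nearest neighbor decoder corrects all noise vectors in a symmetric convex body $D$ if and only if every difference $u$ of two distinct codewords satisfies
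\begin{equation}
\max_{z\in D}\langle z,u\rangle<\tfrac12\|u\|^2.\label{eq:pair}
\end{equation}
The next lemma enforces this condition by expurgation. It uses the random partitions of \cite{ckr}; see \cite{naor} for such partitions of normed spaces. The idea of keeping only the points that are padded at all scales is taken from \cite{mendelnaor}.

\begin{lem}\label{lem:expurgation}
Let $D$ be a symmetric convex body such that $\vol(D^\circ+t\B)\le e^{d\varphi(t)}\vol(D^\circ)$ for all $t\in(0,1]$. Let $C_0\subset\R^d$ be a finite set whose pairwise distances exceed $64$. Then there is a subset $C\subset C_0$ that satisfies (\ref{eq:pair}), with
\[
|C|\ge|C_0|\exp\Big[-d\sum_{l\ge3}\varphi(2^{-l})\Big].
\]
\end{lem}

\begin{IEEEproof}
For $l\ge3$, let
\[
r_l:=2^{l+3},\qquad Q_l:=\tfrac14r_l^2D^\circ,\qquad Q_l^+:=Q_l+2r_l\B=\tfrac14r_l^2\left(D^\circ+2^{-l}\B\right).
\]
For each $l$ such that $r_l$ is less than the diameter of $C_0$, perform the following experiment independently. Draw $w_1,w_2,\ldots$ independently and uniformly from a ball that contains $C_0+Q_l^+$. For $x\in C_0$, let $i(x)$ be the first index with $x-w_i\in Q_l^+$. Say that $x$ \emph{survives} if $x-w_{i(x)}\in Q_l$. This has probability $\vol(Q_l)/\vol(Q_l^+)\ge e^{-d\varphi(2^{-l})}$. Hence, for some outcome, the set $C$ of points that survive all the experiments has the stated size.

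Let $x,x'\in C$ be distinct, let $u=x-x'$, and choose $l\ge3$ with $r_l<\|u\|\le2r_l$. In the $l$th experiment $x-w_{i(x)}\in Q_l$, and so $x'-w_{i(x)}\in Q_l^+$. Hence $i(x')\le i(x)$, and by symmetry $i(x')=i(x)$. Therefore $u\in2Q_l$, which means that $\max_{z\in D}\langle z,u\rangle\le\frac12r_l^2<\frac12\|u\|^2$.
\end{IEEEproof}

The set function $\lambda$ in (\ref{eq:lambda}) is monotone, subadditive and translation invariant. It can therefore be bounded by covering arguments.

\begin{lem}\label{lem:cover}
If $H\subset K$ are convex bodies, then $\lambda(K-K)\le24^d\,\frac{\vol(K)}{\vol(H)}\,\lambda(H)$.
\end{lem}

\begin{IEEEproof}
The function $z\mapsto\vol(H\cap(z-H))$ has integral $\vol(H)^2$ and is supported on $2H$. Hence $H$ contains a translate of a symmetric convex body $H_0$ with $\vol(H_0)\ge2^{-d}\vol(H)$. Note that $H_0\subset K-K$. Take a maximal subset of $K-K$ whose pairwise differences are outside $H_0$. The translates of $H_0$ by its points cover $K-K$, whereas the translates of $\frac12H_0$ are disjoint and lie in $\frac32(K-K)$. By (F1), their number is at most $3^d\vol(K-K)/\vol(H_0)\le24^d\vol(K)/\vol(H)$.
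\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:voronoi}]
If $K$ lies in a proper linear subspace, take $S=I_d$ and any $m$ distinct codewords orthogonal to this subspace. Otherwise, $K$ is a convex body, and $K\subset K-K$. Let $T$ be an invertible linear map such that $D:=T(K-K)$ is as in (F4), and let $S:=T^TT$.

For $t\le1$, the ball $t\B$ is covered by $e^{c_3d\sqrt t}$ translates of $\sqrt tD^\circ$. Thus,
\[
\vol(D^\circ+t\B)\le e^{c_3d\sqrt t}(1+\sqrt t)^d\vol(D^\circ),
\]
and Lemma \ref{lem:expurgation} applies with $\varphi(t)=(c_3+1)\sqrt t$. The sum $\sum_l\varphi(2^{-l})$ is an absolute constant.

Let $C_0\subset\B_P$ be a maximal set whose pairwise $\|\cdot\|_S$-distances exceed $64$. The translates of $E:=64\,T^{-1}\B$ by its points cover $\B_P$, and so $|C_0|\ge1/\lambda(E)$. The set $E$ is covered by $129^d$ translates of $T^{-1}\B$. By (F4), each of these is covered by $e^{c_3d}$ translates of $K-K$. Lemma \ref{lem:cover} with $H=K$ then gives $\lambda(E)\le(129\cdot24\,e^{c_3})^d\lambda(K)$.

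Applying Lemma \ref{lem:expurgation} to $TC_0$ leaves at least $e^{-c_1d}/\lambda(K)\ge m$ codewords, for an absolute constant $c_1$. Any $m$ of them are decoded correctly under $\|\cdot\|_S$ for all noise vectors in $K-K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:oracle}]
The upper bound follows from Proposition \ref{prop:voronoi}. For the lower bound, fix a nearest neighbor code of size $m$ with error probability $p$, and let $\epsilon:=\delta/3$. The sets $K_j:=V_j-x_j$ are open and convex, and contain the origin. Define
\[
f_j(a):=\left(\frac{\vol(K_j\cap(a+\B_P))}{\vol(\B_P)}\right)^{1/d}.
\]
This function is continuous, and it is concave on $K_j$ by the Brunn--Minkowski inequality. The sets $x_j+(K_j\cap(a+\B_P))$ are disjoint subsets of $a+2\B_P$, and so
\begin{equation}
\sum_{j=1}^mf_j(a)^d\le2^d\qquad\text{for all }a\in\R^d.\label{eq:packing}
\end{equation}

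\emph{Choice of a region:} For each $j$, apply (F5) to the intersections of $K_j$ with open halfspaces. By averaging, there is a set $\mathcal Z$ of at most $k=\lceil c_4d/\epsilon^2\rceil$ points such that, for all but $\epsilon m$ indices $j$,
\begin{equation}
\mathcal Z\cap K_j\cap G=\emptyset\ \Longrightarrow\ \mu(K_j\cap G)\le\epsilon\qquad\text{for all open halfspaces }G.\label{eq:net}
\end{equation}
Add the origin to $\mathcal Z$. Let $\mathcal A$ be the set of averages of at most $2d+2$ points of $\mathcal Z$, with repetitions allowed. Then $|\mathcal A|\le\binom{k+2d+3}{2d+2}\le\delta^{-cd}$. By (\ref{eq:packing}) and Markov's inequality, all but $\epsilon m$ indices satisfy
\begin{equation}
\max_{a\in\mathcal A}f_j(a)^d\le\frac{2^d|\mathcal A|}{\epsilon m}.\label{eq:small}
\end{equation}
The average of $\mu(K_j)$ over $j$ is $1-p$. We may therefore fix $j$ that satisfies (\ref{eq:net}), (\ref{eq:small}) and $\mu(K_j)\ge1-p-2\epsilon$.

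\emph{A bound on the hull:} Let $H:=\conv(\mathcal Z\cap K_j)$, and let $t:=\max_Hf_j$. Write a maximizer as a convex combination $a=\sum_{i=0}^dw_iz_i$ of points of $\mathcal Z\cap K_j$. Let $l_i:=\lceil(d+1)w_i\rceil$, so that $\sum_il_i\le2d+2$, and let $a':=\sum_il_iz_i/\sum_il_i\in\mathcal A$. The weight of $z_i$ in $a'$ is at least $w_i/2$. Hence $a'=\frac12(a+a'')$ for some $a''\in H$. Since $f_j$ is concave and nonnegative, $t\le2f_j(a')$.

\emph{Trimming:} The set $\{b\in K_j\colon f_j(b)>t\}$ is open, convex and disjoint from $H$. It is thus contained in an open halfspace $G$ that is disjoint from $H$. Let $K:=K_j\setminus G$. This set is convex and contains the origin, and $f_j\le t$ on it. By (\ref{eq:net}), $\mu(K)\ge1-p-\delta$.

If a translate of $\B_P$ meets $K$ at a point $b$, then its intersection with $K$ is contained in
\[
K_j\cap(b+2\B_P)\subset b+2\left((K_j-b)\cap\B_P\right).
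\]
Therefore, by (\ref{eq:small}),
\[
\lambda(K)\le(2t)^d\le\frac{8^d|\mathcal A|}{\epsilon m}\le\frac{\delta^{-c_2d}}m.
\]
By inner regularity, $K$ contains members of $\mathcal K$ whose probability is arbitrarily close to $\mu(K)$. Hence $\ue_\mu(R-c_2\log\frac1\delta)\le p+\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:minimax}]
For the first part, consider the hereditary family
\[
\mathcal G:=\left\{K\in\mathcal K\colon\Rate(K)\ge R'-c_2\log\tfrac2\delta\right\}.
\]
Apply Proposition \ref{prop:set} and Theorem \ref{thm:oracle}, both with $\delta/2$ in place of $\delta$. The output satisfies $\mu(\hat H^c)\le\pe^*_\mu(m')+\delta$ with probability at least $1-\delta$. If $\hat H$ is a proper subspace, then $\Rate(\hat H)=\infty$. Otherwise, $\hat H\subset\hat H-\hat H$, and Lemma \ref{lem:cover} and (\ref{eq:inflation}) give
\[
\Rate(\hat H)\ge R'-c_2\log\frac2\delta-\log24-\frac\delta2-\frac12\log\frac1\rho\ge R+c_1,
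\]
provided that $c$ is large enough. In both cases, Proposition \ref{prop:voronoi} provides a nearest neighbor code of size $m$ that errs only when $Z\notin\hat H$. The learner outputs this code.

For the second part, define $s$ by $R=\frac12\log(1+\rho P/s)+\delta$. As $R\ge1$ and $\delta\le\frac12$, we have $\rho P/s\ge e^{2R-1}-1\ge e^{2R-2}$. Take $\mu$ and $K$ from the second part of Theorem \ref{thm:main}. Then
\[
\Rate(K)\ge\frac12\log\frac Ps\ge R+\frac12\log\frac1\rho-1\ge R'+c_1
\]
if $c\ge c_1+1$. By Proposition \ref{prop:voronoi}, $\pe^*_\mu(m')=0$.
\end{IEEEproof}

\subsection{The Proof of Theorem \ref{thm:capacity}}

Both directions use the fact that, for $v>0$,
\begin{equation}
\int_\R\exp\left[-\frac{\dist(y,[-1,1])^2}{2v^2}\right]\mathrm dy=2+\sqrt{2\pi}\,v\le2e^{3v/2}.\label{eq:integral}
\end{equation}

\begin{IEEEproof}[Proof of the direct part of Theorem \ref{thm:capacity}]
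Let $D:=\{z\colon\|z\|_1\le\sqrt d\}$, so that $\sqrt dD^\circ=[-1,1]^d$. The product of $d$ copies of the integrand in (\ref{eq:integral}) is at least $e^{-dt^2/(2v^2)}$ on $[-1,1]^d+t\sqrt d\,\B$. Choosing $v=t^{2/3}$ gives
\[
\vol(D^\circ+t\B)\le e^{2dt^{2/3}}\vol(D^\circ).
\]
Thus Lemma \ref{lem:expurgation} applies with $\varphi(t)=2t^{2/3}$, for which $\sum_{l\ge3}\varphi(2^{-l})<1.4$.

Fix $\tau'>\tau''>\tau$. The ball $(\sqrt P/\tau')\B$ contains at least $(\sqrt P/(64\tau'))^d$ points whose pairwise distances exceed $64$. Expurgate them, and multiply the result by $\tau'\sqrt d$. Since $\log64<4.2$, this produces a codebook in $\B_P$ of rate at least $\log(\sqrt P/\tau')-5.6$, all of whose nonzero differences satisfy
\begin{equation}
d\tau'\|u\|_\infty<\tfrac12\|u\|^2.\label{eq:linf}
\end{equation}
In particular, $\|u\|_\infty>2\tau'$.

The coordinate sums of the codewords lie in $[-d\sqrt P,d\sqrt P]$. At a vanishing cost in rate, we may keep only codewords whose sums lie in a single unit interval. Let $a$ be a median of $\nu$, and let $\mathbf 1$ be the all-ones vector. By the law of large numbers, $\|Z-a\mathbf 1\|_1\le d\tau''$ with probability tending to one. On this event, for all large $d$,
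\[
|\langle Z,u\rangle|\le|a|+d\tau''\|u\|_\infty\le d\tau'\|u\|_\infty,
\]
and so decoding is correct by (\ref{eq:linf}). Letting $\tau'\downarrow\tau$, we obtain $\Cnn\ge\frac12\log(P/\tau^2)-5.6$. This implies the lower bound in (\ref{eq:capacity}) when $P\ge\tau^2$, and that bound is negative otherwise.

Finally, padding the codewords with zeros shows that $\Cnn(\nu,P)\ge\beta\,\Cnn(\nu,P/\beta)$ for $\beta\in(0,1)$. If $\tau<\infty$, then the right-hand side is positive for small $\beta$.
\end{IEEEproof}

The converse is based on the following comparison.

\begin{lem}\label{lem:uniform}
Let $b\ge1$, $w>0$ and $r:=1/(4\sqrt{3+b^2})$. Let $W\in\R^d$ have independent centered coordinates with variances $\sigma_i^2$, such that $|W_i|\le b\sigma_i$ and the mean absolute deviation of each $W_i$ is at least $w$. Let $U$ be uniform on $[-w,w]^d$. If a Borel convex set $V$ satisfies $\P[W\notin V]\le\epsilon<r^2$, then $0\in V$ and
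\[
\P\left[U\notin\left(1+2b\epsilon^{1/4}/r\right)V\right]\le\sqrt\epsilon.
\]
\end{lem}

\begin{IEEEproof}
Let $\mathcal E:=\{v\colon\sum_iv_i^2/\sigma_i^2\le1\}$. Throughout the proof, $\theta$ ranges over the vectors with $\sum_i\theta_i^2\sigma_i^2=1$.

The variable $\xi:=\langle\theta,W\rangle$ is centered, with $\E\xi^2=1$ and $\E\xi^4\le3+b^2$. By H\"older's inequality, $\E\xi_+=\frac12\E|\xi|\ge2r$. By the Cauchy--Schwarz inequality, $\E\xi_+\le r+\P[\xi>r]^{1/2}$. Hence $\P[\xi>r]\ge r^2$. If a point of $r\mathcal E$ were outside $V$, then $V$ would lie in a halfspace $\{\langle\theta,\cdot\rangle\le r\}$, contrary to $\epsilon<r^2$. Thus $r\mathcal E\subset V$.

Next, split the law of $W_i$ at a median into a lower and an upper half, each of mass $\frac12$. Their means are $\mp\tau_i$, where $\tau_i\ge w$ is the mean absolute deviation. Given $U$, draw the coordinates independently, taking $W_i$ from the upper half with probability $\frac12(1+U_i/\tau_i)$, and from the lower half otherwise. Then $W$ has the correct law, $\E[W\mid U]=U$, and $\mathrm{Var}(\langle\theta,W\rangle\mid U)\le b^2$.

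By Markov's inequality, $\P[W\notin V\mid U=u]\le\sqrt\epsilon\le\frac12$ outside a set of values $u$ of probability at most $\sqrt\epsilon$. For every such $u$, the point $u':=\E[W\mid U=u,W\in V]$ belongs to $V$ by convexity. Furthermore,
\[
|\langle\theta,u'-u\rangle|=\frac{\left|\E\left[\langle\theta,W-u\rangle\mathbf 1\{W\notin V\}\mid U=u\right]\right|}{\P[W\in V\mid U=u]}\le2b\epsilon^{1/4}
\]
for all $\theta$. Hence $u\in V+2b\epsilon^{1/4}\mathcal E\subset(1+2b\epsilon^{1/4}/r)V$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part of Theorem \ref{thm:capacity}]
Fix $0<w'<w<\tau\le\infty$.

\emph{Reduction to bounded noise:} Choose $L_0$ with $\nu([-L_0,L_0])>\frac12$, and let $L>L_0+2w$. Let $\nu_{\mathrm{in}}$ and $\nu_{\mathrm{out}}$ be $\nu$ conditioned on $\{|z|\le L_0\}$ and on $\{|z|>L\}$, respectively, and let $\alpha:=\nu(\{|z|>L\})<\frac12$. Define $\nu_0$ by
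\[
\nu=(1-2\alpha)\nu_0+\alpha(\nu_{\mathrm{in}}+\nu_{\mathrm{out}}),
\]
where the last term is absent if $\alpha=0$. Since $\nu_{\mathrm{in}}\le2\nu$, this defines a probability measure on $[-L,L]$ that dominates the restriction of $\nu$ to this interval. The functions $a\mapsto\int_{[-L,L]}|z-a|\,\nu(\mathrm dz)$ are continuous and coercive, and increase with $L$. Their minima therefore converge to $\tau$, and we may fix $L$ such that $\tau(\nu_0)\ge w$.

The measure $\frac12(\nu_{\mathrm{in}}+\nu_{\mathrm{out}})$ is a mixture of uniform distributions on pairs of points that are at least $2w$ apart. Consequently, $\nu^{\otimes d}$ is a mixture of product measures whose factors are either $\nu_0$ or such two-point distributions. After centering, all these product measures satisfy the conditions of Lemma \ref{lem:uniform}, with a value of $b$ that does not depend on $d$.

\emph{Reduction to uniform noise:} Consider codes of rate at least $R$, with convex regions and error probabilities $\epsilon_d\to0$. For each $d$, one of the product measures above gives an error probability of at most $\epsilon_d$. Let $\bar z$ be its mean. Under this measure, all but a fraction $\sqrt{\epsilon_d}$ of the messages have error probability at most $\sqrt{\epsilon_d}$. For each of them, apply Lemma \ref{lem:uniform} to $V=V_j-x_j-\bar z$. For large $d$, the dilation factor in the lemma is less than $w/w'$, and so
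\[
\P\left[x_j+\tfrac{w'}wU\notin V_j-\bar z\right]\le\epsilon_d^{1/4}.
\]
Thus the same codebooks, with the regions $V_j-\bar z$, have a vanishing error probability for i.i.d. noise that is uniform on $[-w',w']$. The converse to the channel coding theorem gives $R\le\Gamma(P/w'^2)$, where
\[
\Gamma(p):=\sup_{\E X^2\le p}h(X+U_0)-\log2,
\]
and $U_0$ is uniform on $[-1,1]$ and independent of $X$.

The Gaussian bound on entropy gives $\Gamma(p)\le\frac12\log\left(\frac{\pi e}2(p+\frac13)\right)$. Letting $w'\uparrow\tau$ proves the upper bound in (\ref{eq:capacity}). Alternatively, bound $h(X+U_0)$ by the cross entropy with the normalized integrand of (\ref{eq:integral}), at $v=p^{1/3}$. This gives $\Gamma(p)\le2p^{1/3}$. If $\tau=\infty$, then letting $w'\to\infty$ shows that no positive rate is achievable.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{baranyfuredi} I. B\'ar\'any and Z. F\"uredi. Approximation of the sphere by polytopes having few vertices. \emph{Proc. Amer. Math. Soc.}, 102, 1988.

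\bibitem{bernardo} N. I. Bernardo, J. Zhu, and J. Evans. Learning channel codes from data: Performance guarantees in the finite blocklength regime. arXiv:2304.10033, 2023.

\bibitem{blumer} A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36(4), 1989.

\bibitem{bobkovmadiman} S. Bobkov and M. Madiman. Concentration of the information in data with log-concave distributions. \emph{Ann. Probab.}, 39(4), 2011.

\bibitem{bobkovmars} S. Bobkov and A. Marsiglietti. Variants of the entropy power inequality. \emph{IEEE Trans. Inf. Theory}, 63(12), 2017.

\bibitem{ckr} G. Calinescu, H. Karloff, and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34(2), 2005.

\bibitem{carlpajor} B. Carl and A. Pajor. Gelfand numbers of operators with values in a Hilbert space. \emph{Invent. Math.}, 94, 1988.

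\bibitem{efron} B. Efron. The convex hull of a random set of points. \emph{Biometrika}, 52, 1965.

\bibitem{gao1} C. Gao, L. Shan, V. Srinivas, and A. Vijayaraghavan. Computing high-dimensional confidence sets for arbitrary distributions. arXiv:2504.02723, 2025.

\bibitem{gao2} C. Gao, L. Shan, V. Srinivas, and A. Vijayaraghavan. Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875, 2025.

\bibitem{gluskin} E. D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.}, 64(1), 1989.

\bibitem{hopkins} M. Hopkins, D. M. Kane, S. Lovett, and G. Mahajan. Realizable learning is all you need. In \emph{Conference on Learning Theory}, 2022.

\bibitem{hughes} B. Hughes and P. Narayan. Gaussian arbitrarily varying channels. \emph{IEEE Trans. Inf. Theory}, 33(2), 1987.

\bibitem{kg} E. Asadi Kangarshahi and A. Guill\'en i F\`abregas. A single-letter upper bound to the mismatch capacity. arXiv:2004.01785, 2020.

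\bibitem{lapidoth} A. Lapidoth. Nearest neighbor decoding for additive non-Gaussian noise channels. \emph{IEEE Trans. Inf. Theory}, 42(5), 1996.

\bibitem{lyz} E. Lutwak, D. Yang, and G. Zhang. Orlicz projection bodies. \emph{Adv. Math.}, 223, 2010.

\bibitem{mendelnaor} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9(2), 2007.

\bibitem{naor} A. Naor. Extension, separation and isomorphic reverse isoperimetry. arXiv:2112.11523, 2021.

\bibitem{oshea} T. O'Shea and J. Hoydis. An introduction to deep learning for the physical layer. \emph{IEEE Trans. Cogn. Commun. Netw.}, 3(4), 2017.

\bibitem{pisier} G. Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.

\bibitem{monograph} J. Scarlett, A. Guill\'en i F\`abregas, A. Somekh-Baruch, and A. Martinez. Information-theoretic foundations of mismatched decoding. \emph{Found. Trends Commun. Inf. Theory}, 17, 2020.

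\bibitem{std} J. Scarlett, V. Y. F. Tan, and G. Durisi. The dispersion of nearest-neighbor decoding for additive non-Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 63(1), 2017.

\bibitem{schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{scott} C. Scott and R. Nowak. Learning minimum volume sets. \emph{J. Mach. Learn. Res.}, 7, 2006.

\bibitem{sidak} Z. \v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62, 1967.

\bibitem{sb} A. Somekh-Baruch. Upper bounds on the mismatched reliability function and capacity using a genie receiver. arXiv:2203.08524, 2022.

\bibitem{tsvieli} A. Tsvieli and N. Weinberger. Learning maximum margin channel decoders. arXiv:2203.06615, 2022.

\bibitem{weinberger} N. Weinberger. Generalization bounds and algorithms for learning to communicate over additive noise channels. arXiv:2111.08253, 2021.

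\bibitem{werner} E. Werner. Illumination bodies and affine surface area. \emph{Studia Math.}, 110, 1994.

\end{thebibliography}

\end{document}
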